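\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{openprob}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sets}{\mathsf{Set}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\czf}{\mathbf{CZF}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\izfe}{\mathbf{IZF}_{\mathrm{Exp}}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\node}{\mathtt{node}}
\newcommand{\leaf}{\mathtt{leaf}}
\newcommand{\mkset}{\mathtt{set}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}

\title[Higher inductive types that cannot be constructed]{Three higher
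  inductive types that cannot be constructed from quotients and $W$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that unordered countably branching trees, the higher
  inductive Cauchy reals and the partiality monad cannot be
  constructed from function types, quotients and $W$-types. All three
  are missing from a model of intuitionistic Zermelo-Fraenkel set
  theory with exponentiation in place of power set. The last two are
  also missing from a univalent universe closed under $W$-types and
  pushouts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A higher inductive type \cite{hottbook} imposes equations on its
elements while they are being generated. If the result is a set and
the constructors have finite arity, one can instead generate the
elements first, as a $W$-type, and take a quotient afterwards. For
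infinite arities this needs choice, because a sequence of equivalence
classes has to be lifted to a sequence of representatives. Avoiding
this use of choice is one of the main reasons for adding higher
inductive types to type theory.

There are three standard examples. The first is the type $T_{\sym}$ of
\emph{unordered countably branching trees} \cite{ak,acdkf}, with the
following constructors.
\begin{align*}
  \leaf &: T_{\sym} \\
  \node &: (\omega \to T_{\sym}) \to T_{\sym} \\
  \mathtt{perm} &: \prod_{f : \omega \to T_{\sym}}\;
     \prod_{\pi : \sym(\omega)} \node(f) = \node(f \circ \pi)
\end{align*}
The second is the type of \emph{Cauchy reals} of \cite[Section
11.3]{hottbook}, which is the initial Cauchy complete archimedean
ordered field. The third is the \emph{partiality monad} of Altenkirch,
Danielsson and Kraus \cite{adk}. Its value at $1$ is the Sierpi\'nski
type, an $\omega$-cpo with distinct elements $\bot \leq \top$.

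Each can be built as a quotient under countable choice; see \cite{cuv}
for the third. Without choice, Lubarsky \cite{lubarsky} showed that
the usual quotient of Cauchy sequences need not be Cauchy complete,
and Lubarsky and Rathjen \cite{lr} showed that exponentiation does not
suffice to make the Dedekind reals a set. These results rule out
particular constructions and leave open whether another one
succeeds. De Jong and Escard\'o \cite{dje} derived a weak form of
resizing from any small non trivial directed complete poset. Such an
argument cannot be expected for countable suprema, where countable
choice already gives small examples.

Sometimes another construction does succeed. Swan \cite{swan} proved
in $\zf$ that $T_{\sym}$ exists, along with all other \emph{image
  preserving} $QW$-types. His proof uses excluded middle, and he asked
whether the result holds in $\izf$. Given a set of all truth values,
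the Cauchy reals can be cut out of the Dedekind reals \cite{es,booij}.
Fiore, Pitts and Steenkamp \cite{fps} constructed all $QW$-types in
toposes with universes from the weak choice principle
$\mathbf{WISC}$. In the other direction, Blass \cite{blass} used
Gitik's large cardinal model \cite{gitik} to find an infinitary theory
whose initial algebra cannot be constructed in $\zf$, and Lumsdaine
and Shulman \cite{ls} turned it into a higher inductive type. No model
of $\zf$ can do the same for the three examples above, since $\zf$
proves that they exist.

In this paper we show that none of the three can be reduced to
quotients and $W$-types. We construct, in $\zfc$, a well-powered,
cocomplete, locally cartesian closed pretopos with $W$-types in which
the following hold (theorems \ref{thm:pretopos}, \ref{thm:reals} and
\ref{thm:trees}).
\begin{enumerate}
\item There is no type of unordered countably branching trees.
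\item There is no Cauchy complete archimedean ordered field.
\item Every $\omega$-cpo is discrete: $a \leq b$ implies $a = b$.
\end{enumerate}
Such a category interprets extensional type theory with $\Pi$,
$\Sigma$, $W$ and effective quotient types \cite{maietti,mp}.

We then use inaccessible cardinals to obtain models of set theory and
of universes. Write $\izfe$ for $\izf$, including full separation and
collection, with power set replaced by exponentiation. Adding excluded
middle to $\izfe$ gives $\zf$. We show that (1)--(3) are consistent
with $\izfe$ (theorem \ref{thm:settheory}), so for this
axiomatisation of $\zf$ excluded middle cannot be removed from Swan's
theorem. We also show that (2) and (3) can hold in the first universe
of homotopy type theory with $W$-types and pushouts (theorem
\ref{thm:hott}). We do not settle Swan's question for $\izf$ with
power set.

The model is the union of a chain of toposes. At each stage we add a
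generic sequence in an object on which all functions into sufficiently
old objects are constant. This leaves the old function types
unchanged, but gives new elements to anything closed under limits of
sequences. Generic sequences in sheaves over a monoid, and the
continuity principles they satisfy, go back to Fourman \cite{fourman}
and van der Hoeven and Moerdijk \cite{hm}. For trees we need a further
construction at limit stages, which is modelled on Prikry forcing
\cite{prikry}.

\section{Null objects and averaging monoids}
\label{sec:null}

We work in $\zfc$, using global choice for class length recursions,
which is conservative. We freely use the internal logic of toposes,
and refer to their objects as sets when doing so.

\begin{defn}
  Let $S$ be inhabited. We say $Y$ is \emph{$S$-null} if every
  function $S \to Y$ is constant, that is, if $Y \to Y^S$ is
  invertible.
\end{defn}

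If $Y$ is $S$-null then it is $S^n$-null for all $n < \omega$.

\begin{lemma}
  \label{lem:contract}
  Suppose that $Y$ is $S$-null, $0, 1 \in S$, $a_0 \in A$, and
  $h : S \times A \to A$ satisfies $h(1, a) = a$ and $h(0, a) = a_0$.
  Then $Y$ is $A$-null.
\end{lemma}

\begin{proof}
  For $\varphi : A \to Y$ and $a \in A$, the function
  $\varphi(h(-, a))$ is constant.
\end{proof}

All monoids are commutative, except those used as sites. A \emph{zero}
is an element $0$ with $0x = 0$ for all $x$. We use $w$ for finite
words in $0$ and $1$.

\begin{defn}
  An \emph{averaging monoid} is a monoid $A$ with zero, together with
  a function $m : A^\omega \to A$ such that for all $w$,
  \begin{equation}
    \label{eq:avg}
    m(0^\omega) = 0, \qquad m(1^\omega) = 1, \qquad
    m(w01^\omega) = m(w10^\omega).
  \end{equation}
  For any set $S$ with elements $0$ and $1$, we write $S^+$ for the
  monoid with zero presented by generators $m(g)$ for
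  $g \in S^\omega$ and the relations \eqref{eq:avg}.
\end{defn}

\begin{example}
  \label{ex:interval}
  Call an archimedean ordered field \emph{Cauchy complete} if every
  Cauchy sequence with a modulus has a limit. The unit interval of
  such a field is an averaging monoid under multiplication, with
  $m(g) = \sum_n 2^{-n-1} g_n$.
\end{example}

\begin{example}
  \label{ex:cpo}
  An \emph{$\omega$-cpo} is a poset with suprema of increasing
  sequences. Suppose $a \leq b$ in an $\omega$-cpo in a topos. Let
  $\Theta$ be the set of truth values $p$ such that for every
  $y \leq b$ the set $\{y\} \cup \{b \mid p\}$ has a supremum $y_p$. It
  contains $\bot$ and $\top$, with $a_\bot = a$ and $a_\top = b$. It
  is closed under countable joins, since $y_{p \vee q} = (y_p)_q$, and
  $y_{\bigvee p_n} = \sup_n y_{p_n}$ for increasing $(p_n)$. Hence
  $\Theta$ is an averaging monoid with multiplication $\vee$, unit
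  $\bot$, zero $\top$ and $m = \bigvee$.
\end{example}

\section{Some propositions on extensions of toposes}
\label{sec:extensions}

\begin{defn}
  An \emph{extension} $\E \subseteq \F$ of Grothendieck toposes is a
  full and faithful inverse image functor whose image is closed under
  subobjects. In other words, it is the inverse image of a
  hyperconnected morphism.

  The extension \emph{fixes} $Y \in \E$ if, for every $X \to Z$ in
  $\E$, the exponential $(Y \times Z)^X$ of $\E/Z$ is also the
  exponential in $\F/Z$.
\end{defn}

Extensions preserve colimits, first order logic and presentations of
monoids. The dependent product of $Y \to X$ along $X \to Z$ is a
pullback of $(Y \times Z)^X \to (X \times Z)^X$, so it is preserved
when $X$ and $Y$ are fixed. A fixed object that is $S$-null remains
$S$-null.

By a \emph{coverage} we mean a collection of sieves, called basic
covers, such that each pullback of a basic cover contains a basic
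cover. It has the same sheaves as the topology it generates
\cite[C2.1]{elephant}. A function $\varphi$ on a sieve is
\emph{invariant} if $\varphi(fg) = \varphi(f)$ whenever this makes
sense.

\begin{prop}
  \label{prop:site}
  Let $\mathbb{C}$ be an inhabited category in $\E$ with a coverage
  whose basic covers are inhabited. Suppose that for all objects $c$
  and $d$ there is a basic cover of $c$ in which the domain of each
  arrow admits an arrow to $d$. Then the topos of sheaves on
  $\mathbb{C}$ is an extension of $\E$. It fixes $Y$ if every
  invariant function from a basic cover to $Y$ is constant.
\end{prop}

\begin{proof}
  A subterminal sheaf is a predicate on objects that is closed under
  restriction and under basic covers. By hypothesis it is constant,
  and every constant predicate qualifies because covers are
  inhabited. So the direct image preserves the subobject classifier,
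  which characterises hyperconnected morphisms
  \cite[A4.6.6]{elephant}.

  The condition on $Y$ says that the constant presheaf $\Delta Y$ is a
  sheaf. For any $X$ we have $\Delta(Y^X) = (\Delta Y)^{\Delta X}$ in
  presheaves. This is a sheaf, and it is unchanged if we sheafify
  $\Delta X$. The same argument applies in each slice of $\E$.
\end{proof}

\begin{prop}
  \label{prop:limit}
  A chain of extensions $(\E_\beta)_{\beta < \lambda}$ of limit length
  has a common extension $\E_\lambda$ that is generated by the objects
  of the $\E_\beta$. If $Y$ is fixed by $\E_\beta \subseteq \E_\gamma$
  whenever $\beta \leq \gamma < \lambda$, then it is fixed by
  $\E_\beta \subseteq \E_\lambda$.
\end{prop}

\begin{proof}
  Take the limit of the corresponding geometric morphisms. Its objects
  are families $(X_\gamma)_{\gamma < \lambda}$ compatible under direct
  images, and the projections are direct image functors
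  \cite[VI.8.2]{sga4}; see also \cite{moerdijk}.

  For $X \in \E_\beta$, the family with $X_\gamma = X$ for
  $\gamma \geq \beta$ is compatible by fullness. Maps from it to
  $(Y_\gamma)$ correspond to maps $X \to Y_\beta$, so it is the
  inverse image of $X$. It follows that the inverse image functors are
  full and faithful and that their values generate. If $(Y_\gamma)$ is
  a subobject of $X$, then each $Y_\gamma$ with $\gamma \geq \beta$
  lies in $\E_\beta$, and so equals $Y_\beta$. Finally, the universal
  property of an exponential can be checked on generators.
\end{proof}

\section{Generic sequences}
\label{sec:generic}

Let $A$ be a set in $\E$ with elements $0$ and $1$. We write $G$ for
the set of sequences $\sigma$ whose $n$th term consists of a finite
set $F_n(\sigma) \subseteq \omega$ and a function
$A^{F_n(\sigma)} \to A$. We think of $\sigma$ as a map
$A^\omega \to A^\omega$ with a record of the inputs read by each
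output. Composition makes $G$ a monoid, with
$F_n(\sigma\tau) = \bigcup_{i \in F_n(\sigma)} F_i(\tau)$.

Each $d \in A^\omega$ gives an element of $G$ that reads no inputs,
and then $d\tau = d$ for all $\tau$. For finite $F$ and $a \in A^F$,
let $[a] \in G$ overwrite the coordinates in $F$ with $a$ and keep the
others. We take as basic covers the sieves
\begin{equation*}
  R_F := \{ \sigma \mid F_n(\sigma) = \emptyset
  \text{ for all } n \in F \}.
\end{equation*}
The pullback of $R_F$ along $\sigma$ is $R_{F'}$, where
$F' = \bigcup_{n \in F} F_n(\sigma)$. By proposition \ref{prop:site}
the sheaves form an extension, which we call $\E[A]$.

\begin{lemma}
  \label{lem:genericfix}
  The extension $\E[A]$ fixes every $A$-null object.
\end{lemma}

\begin{proof}
  Each $\sigma \in R_F$ equals $[a]\sigma$ for some $a \in A^F$. So an
  invariant function $\varphi$ on $R_F$ is determined by
  $a \mapsto \varphi([a])$, which is constant.
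\end{proof}

\begin{lemma}
  \label{lem:fan}
  For every covering sieve $R$ and every $\sigma \in G$ there is $k$
  such that $\sigma[w] \in R$ for all words $w$ of length $k$.
\end{lemma}

\begin{proof}
  The sieves with this property include the basic covers and are
  stable under pullback, so it suffices to check transitivity. Suppose
  that $R$ has the property, and so does the pullback of $R'$ along
  each element of $R$. Given $\sigma$, choose $k$ for $R$. For each of
  the finitely many $w$ of length $k$, choose $k_w$ such that
  $\sigma[w][v] \in R'$ for all $v$ of length $k_w$. Let $u$ be a word
  at least as long as all these numbers, with initial segments $w$ of
  length $k$ and $v$ of length $k_w$. Then
  $\sigma[u] = \sigma[w][v][u] \in R'$.
\end{proof}

\begin{lemma}
  \label{lem:genericnull}
  In $\E[A]$, every object $Y$ of $\E$ is $A^+$-null, where $A^+$ is
  computed in $\E[A]$.
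\end{lemma}

\begin{proof}
  It suffices to show in $\E[A]$ that if $f : A^\omega \to Y$
  satisfies $f(w01^\omega) = f(w10^\omega)$ for all $w$, then
  $f(0^\omega) = f(1^\omega)$. Indeed, given $\varphi : A^+ \to Y$ and
  $x \in A^+$, we can take $f(g) = \varphi(x\, m(g))$ to get
  $\varphi(0) = \varphi(x)$.

  We argue in $\E$, viewing sheaves as right $G$-sets. Call an element
  of the sheafification of $\Delta Y$ \emph{old} if it comes from
  $Y$. Old elements are unchanged by $G$, and every element becomes
  old on a covering sieve. Since equality is local, we may assume that
  $f(0^\omega)$ and $f(1^\omega)$ are old. Restricting $f$ along
  $0^\omega \in G$ leaves these two values unchanged, so we may also
  assume $f\tau = f$ for all $\tau \in G$.

  Let $g$ be the generic sequence, whose $n$th term amalgamates the
  function on $R_{\{n\}}$ sending $\sigma$ to its $n$th output. Put
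  $y := f(g)$. For each sequence $d$ from $\E$ we have $gd = d$, and
  so $yd = f(d)$. By lemma \ref{lem:fan} there is $k$ such that $y[w]$
  is old for all $w$ of length $k$. Hence
  \begin{equation*}
    f(w0^\omega) = y[w]0^\omega = y[w]1^\omega = f(w1^\omega).
  \end{equation*}
  If $w'$ is the lexicographic successor of $w$, then
  $f(w1^\omega) = f(w'0^\omega)$ by hypothesis. Combining these
  equations gives $f(0^\omega) = f(1^\omega)$.
\end{proof}

\section{The construction of the pretopos}
\label{sec:construction}

We will define toposes $\E_\alpha$, each containing a monoid
$S_\alpha$ with zero. At limit stages we combine the earlier monoids
as follows.

\begin{defn}
  Given $(S_\gamma)_{\gamma < \mu}$, consider the families
  $x \in \prod_{\gamma < \mu} S_\gamma$ that equal $1$ outside some
  finite set. Identify two such families if, for some $\beta$, they
  agree below $\beta$ and are both $0$ at $\beta$. Together with
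  equality this is a congruence, and we write $M_\mu$ for the quotient
  monoid. We write $z_\beta$ for the image of $0 \in S_\beta$, and
  $B_\mu := \bigcup_{\beta < \mu} z_\beta M_\mu$ for the ideal of
  elements having a zero coordinate.
\end{defn}

This construction uses only finite limits and colimits, so extensions
preserve it. We suppress the homomorphisms from $S_\beta$ and
$M_\beta$ to $M_\mu$. Note that $z_\beta s = z_\beta$ whenever
$s \in S_\gamma$ and $\gamma \geq \beta$.

\begin{defn}
  \label{defn:tower}
  Let $\E_0 := \sets$ and $S_0 := \{0, 1\}$.

  Given $\E_\alpha$ and $S_\alpha$, choose an extension
  $\E_\alpha \subseteq \E'_\alpha$ that fixes every object of
  $\E_\beta$ for every $\beta < \alpha$. Let
  $\E_{\alpha + 1} := \E'_\alpha[S_\alpha]$, and let $S_{\alpha + 1}$
  be $S_\alpha^+$ as computed in $\E_{\alpha + 1}$.

  For limit $\lambda$, let $\E_\lambda$ be given by proposition
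  \ref{prop:limit}, and let $S_\lambda$ be the quotient of $M_\lambda$
  that collapses $B_\lambda$ to a zero.

  Finally, $\E_\infty$ is the union of the $\E_\alpha$ over all
  ordinals.
\end{defn}

In this section one could take $\E'_\alpha = \E_\alpha$. We make a
different choice in section \ref{sec:trees}.

\begin{lemma}
  \label{lem:stable}
  Let $\beta < \alpha \leq \gamma$ and $Y \in \E_\beta$. Then $Y$ is
  fixed by $\E_\alpha \subseteq \E_\gamma$ and is $S_\gamma$-null in
  $\E_\gamma$.
\end{lemma}

\begin{proof}
  We use induction on $\gamma$. Suppose $\gamma = \delta + 1$. Then
  $Y$ is $S_\gamma$-null by lemma \ref{lem:genericnull}. If
  $\alpha \leq \delta$, then $Y$ is fixed by
  $\E_\alpha \subseteq \E_\delta \subseteq \E'_\delta$. So it is still
  $S_\delta$-null in $\E'_\delta$, and lemma \ref{lem:genericfix}
  applies.

  If $\gamma$ is a limit, then $Y$ is fixed by proposition
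  \ref{prop:limit}. In particular it is $S_{\beta + 1}$-null in
  $\E_\gamma$. We apply lemma \ref{lem:contract} to the multiplication
  $S_{\beta + 1} \times S_\gamma \to S_\gamma$.
\end{proof}

\begin{thm}
  \label{thm:pretopos}
  $\E_\infty$ is a non degenerate, locally small, well-powered,
  complete and cocomplete, locally cartesian closed pretopos with
  $W$-types.
\end{thm}

\begin{proof}
  Any small diagram lies in some $\E_\beta$. Hom sets, subobjects,
  finite limits and colimits are computed there, and dependent
  products are computed in $\E_{\beta + 1}$ by lemma
  \ref{lem:stable}. Small products are dependent products of
  coproducts.

  A polynomial functor $Q$ preserves monomorphisms and connected
  limits, so $\lim_n Q^n(1)$ is a fixed point. The initial chain of
  $Q$ is an increasing chain of subobjects of this fixed point. It
  stabilises by well-poweredness, giving the $W$-type.
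\end{proof}

\begin{lemma}
  \label{lem:homs}
  For every averaging monoid $A$ in a slice of $\E_\alpha$ there is a
  homomorphism $S_\alpha \to A$ preserving $0$ and $1$.
\end{lemma}

\begin{proof}
  We define $h_\gamma : S_\gamma \to A$ by recursion on
  $\gamma \leq \alpha$. There is only one choice for $h_0$. Each
  generator of $S_{\gamma + 1}$ determines a sequence $g$ in
  $S_\gamma$, and we send it to $m(h_\gamma \circ g)$. This respects
  \eqref{eq:avg}. At a limit, $x \mapsto \prod_\beta h_\beta(x_\beta)$
  sends every family with a zero coordinate to $0$, so it factors
  through $S_\gamma$.
\end{proof}

\begin{thm}
  \label{thm:reals}
  In every slice $\E_\infty/Z$, all $\omega$-cpos are discrete. If
  $Z \neq 0$, the slice contains no Cauchy complete archimedean
  ordered field.
\end{thm}

\begin{proof}
  Let $Y \to Z$ be a structure of either kind, lying in $\E_\beta$, and
  put $\alpha = \beta + 1$. By lemma \ref{lem:stable} sequences in $Y$
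  are computed correctly in $\E_\alpha/Z$, so $Y$ is a structure of
  the same kind in that topos, where it is also $S_\alpha$-null.

  For a field, example \ref{ex:interval} and lemma \ref{lem:homs} give
  a map $S_\alpha \to Y$ taking the values $0$ and $1$. Hence $Z = 0$.
  For an $\omega$-cpo with $a \leq b$, example \ref{ex:cpo} gives
  $h : S_\alpha \to \Theta$. The map $s \mapsto a_{h(s)}$ takes the
  values $a$ and $b$, and so $a = b$.
\end{proof}

\section{Unordered trees of every rank}
\label{sec:trees}

We now choose the extensions $\E'_\alpha$ so that the elements of
$B_\mu$ become names for unordered trees, with $z_\beta$ a child of
$z_\gamma$ for $\beta < \gamma$. To do this we make each $M_\mu$
countable. The enumerations must be canonical up to reindexing, and
must not introduce new sequences in old objects.

\subsection{Enumerations}

\begin{defn}
  For $f, g \in A^\omega$, write $f \leq g$ if $f = g \circ \varphi$
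  for some $\varphi : \omega \to \omega$. Let $P(A)$ be the poset
  reflection of this preorder, with a least element $\emptyset$
  adjoined. We call its elements \emph{enumerations}. The
  \emph{entries} of the class $[f]$ are the values of $f$. We identify
  $a \in A$ with the class of the constant sequence.
\end{defn}

Interleaving gives binary joins $X + Y$ in $P(A)$. If $A$ is a monoid,
listing all products of an entry of $X$ and an entry of $Y$ gives an
operation $XY$, which makes $P(A)$ a commutative semiring. Listing all
finite products of entries of $X$ gives $X^*$. This is the least $Y$
with $1 + X + YY \leq Y$, as one sees by iterating the reindexing
function that witnesses the inequality.

The order, the operations and the entries are preserved by the
canonical map from $P(A)$ computed in a topos to $P(A)$ computed in an
extension. We suppress this map.

\begin{lemma}
  \label{lem:lists}
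  Let $Y$ be $A$-null and let $\Sigma$ be a set of finite lists from
  $A$ that is closed under adding elements at either end. Suppose that
  $\psi : \Sigma \to Y$ and $a_0 \in A$ satisfy
  $\psi(sa_0) = \psi(s)$ for all $s \in \Sigma$. Then $\psi$ is
  constant.
\end{lemma}

\begin{proof}
  For $s \in \Sigma$, the values $\psi(su)$ and $\psi(us)$ depend only
  on the length of the list $u$. Hence $\psi(su) = \psi(s)$ for all
  $u$. Given $s, t \in \Sigma$ we may therefore assume they have the
  same length, and then
  $\psi(s) = \psi(st) = \psi(tt) = \psi(t)$.
\end{proof}

\begin{lemma}
  \label{lem:collapse}
  For any pointed $A$ there is an extension that fixes all $A$-null
  objects and contains a global element of $P(A)$ having every element
  of $A$ as an entry.
\end{lemma}

\begin{proof}
  We use a variant of the J\'onsson-Tarski topos. The site is the
  monoid of finite lists from $A$. For each $a \in A$ and $k < \omega$,
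  the lists of length at least $k$ that contain $a$ form a basic
  cover. Proposition \ref{prop:site} and lemma \ref{lem:lists} show
  that this gives an extension fixing the $A$-null objects.

  Let $g_n$ amalgamate $s \mapsto s_n$ on the lists of length greater
  than $n$. The covers make $g$ surjective. Its restriction along $s$
  is $s$ followed by $g$, which by surjectivity has the same class as
  $g$. So $[g]$ is a global element.
\end{proof}

\subsection{The intermediate extensions}

For $\beta < \mu$, call $x \in M_\mu$ \emph{$\beta$-high} if
$xz_\beta = z_\beta$. Such elements form a submonoid, which contains
$S_\gamma$ and the $\gamma$-high elements for all $\gamma \geq \beta$.
An enumeration is $\beta$-high if its entries are.

We will arrange that $\E'_\mu$ contains a global element $e_\mu$ of
$P(M_\mu)$, and for limit $\mu$ a second one $\ell_\mu$, such that the
following hold internally.
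\begin{itemize}
\item[(E1)] $e_\mu^* = e_\mu$, and every element of $M_\mu$ is an
  entry of $e_\mu$.
\item[(E2)] For $\beta < \mu$ there exists a $\beta$-high $H$ with
  $e_\mu = (e_\beta + H)^*$.
\item[(E3)] For limit $\mu$, $e_\mu \ell_\mu = \ell_\mu \leq e_\mu$,
  and the entries of $\ell_\mu$ are exactly the elements of $B_\mu$.
\end{itemize}
By (E1) and (E2), for $\beta < \mu$ we have
\begin{equation}
  \label{eq:coherent}
  e_\beta \leq e_\mu, \qquad z_\beta e_\mu = z_\beta e_\beta.
\end{equation}

\begin{lemma}
  \label{lem:prikry}
  Let $\mu$ be a limit, and suppose the construction has been carried
  out below $\mu$. Then $\E_\mu$ has an extension that contains
  suitable $e_\mu$ and $\ell_\mu$ and fixes every object of
  $\E_\alpha$ for every $\alpha < \mu$.
\end{lemma}

\begin{proof}
  We work in $\E_\mu$. Call $X \in P(M_\mu)$ \emph{bounded} if
  $X \leq e_\gamma$ for some $\gamma < \mu$. Bounded enumerations
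  include the constant ones and are closed under sum, product and
  $(-)^*$. A \emph{$\beta$-row} is a sequence $h$ in $M_\mu$ such that
  $[h]$ is bounded and $\beta$-high and $h(0) \in B_\mu$. For a finite
  list $s$ of rows, write $[s]$ for the sum of their classes.

  \emph{The site.} An object is a pair $(X, \beta)$ where $\beta < \mu$,
  $X$ is bounded and $e_\beta \leq X = X^*$. For $\beta' \geq \beta$,
  an arrow $(X', \beta') \to (X, \beta)$ is a list $s$ of $\beta$-rows
  with $X' \leq (X + [s])^*$. There are no arrows if $\beta' < \beta$,
  and $s \circ t$ is the concatenation $st$. For $k < \omega$ and
  $\delta < \mu$, the basic cover $R_{k, \delta}$ of $(X, \beta)$
  consists of the arrows of length at least $k$ with
  $\beta' \geq \delta$. Each pullback of $R_{k, \delta}$ contains the
  cover with the same indices.

  Whenever $\beta' \geq \beta$ there is an arrow
  $(X', \beta') \to (X, \beta)$. Indeed, take $\gamma > \beta$ with
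  $X' \leq e_\gamma$, write $e_\gamma = (e_\beta + H)^*$ by (E2), and
  use a row that starts with $z_\beta$ and represents $z_\beta + H$.
  We can lengthen this arrow with constant rows $z_\beta$. So the
  basic covers are inhabited, and proposition \ref{prop:site} gives an
  extension.

  \emph{Old objects are fixed.} Let $Y \in \E_\alpha$. By the
  comparison lemma we may restrict the site to the objects with
  $\beta > \alpha$. For such $\beta$, lemma \ref{lem:stable} shows
  that $Y$ is $S_\beta$-null. The monoid $S_\beta$ acts on
  $\beta$-rows by multiplication, and its zero sends each of them to
  the constant row $z_\beta$. By lemma \ref{lem:contract}, $Y$ is null
  for the set of $\beta$-rows.

  Let $\varphi : R_{k, \delta} \to Y$ be invariant, where we may assume
  $\delta \geq \beta$. Let $\Sigma$ be the set of lists $s$ of
  $\beta$-rows of length at least $k$ with
  $e_\delta \leq (X + [s])^*$. Each $s \in \Sigma$ gives an arrow
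  \begin{equation*}
    \bar{s} : ((X + [s])^*, \delta) \to (X, \beta)
  \end{equation*}
  in $R_{k, \delta}$, and every arrow of $R_{k, \delta}$ factors
  through one of these by an empty list. Lemma \ref{lem:lists} applies
  to $s \mapsto \varphi(\bar{s})$, with $a_0$ the constant row
  $z_\delta$. So $\varphi$ is constant and $Y$ is fixed.

  \emph{The enumeration $e_\mu$.} Over $c = (X, \beta)$ there is a
  generic sequence of $\beta$-rows $(h^c_k)_{k < \omega}$, where
  $h^c_k$ amalgamates $s \mapsto s_k$ on $R_{k + 1, 0}$. Its
  restriction along $s : c' \to c$ is $s$ followed by $h^{c'}$. Let
  $Q^c$ be the class of $(k, n) \mapsto h^c_k(n)$, and put
  $e^c := (X + Q^c)^*$. For $s : c' = (X', \beta') \to c$ we have
  \begin{equation*}
    e_{\beta'} \leq X' \leq e^{c'} \leq (X + [s] + Q^{c'})^*
    = e^c \cdot s.
  \end{equation*}
  Using the cover $R_{0, \gamma}$ we deduce $e_\gamma \leq e^c$ for all
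  $\gamma < \mu$ and all $c$. Since $X + [s]$ is bounded, it follows
  that $X + [s] \leq e^{c'}$, and so $e^c \cdot s = e^{c'}$. Thus the
  $e^c$ form a global element $e_\mu$, which satisfies (E1).

  We can check (E2) for $\beta$ over objects $c = (X, \beta')$ with
  $\beta' \geq \beta$. Choose $\gamma > \beta$ with $X \leq e_\gamma$,
  and write $e_\gamma = (e_\beta + H)^*$ with $H$ $\beta$-high. Then
  $e_\mu = (e_\beta + H + Q^c)^*$, as required.

  \emph{The enumeration $\ell_\mu$.} Put
  $\ell^c := e_\mu\,[k \mapsto h^c_k(0)]$. Then
  $e_\mu \ell^c = \ell^c \leq e_\mu$, and all entries of $\ell^c$ lie
  in $B_\mu$. Conversely, let $b \in B_\mu$, say $b = bz_\gamma$. On
  $R_{0, \gamma}$ some $h^c_k(0)$ is $\gamma$-high, and so
  $b = b\,h^c_k(0)$ is an entry of $\ell^c$. It follows that
  $e_\mu b \leq \ell^c$ for all such $b$ and all $c$. Now
  $\ell^c \cdot s$ is the sum of $\ell^{c'}$ and finitely many terms
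  $e_\mu b$, so it equals $\ell^{c'}$. Hence the $\ell^c$ form a global
  element satisfying (E3).
\end{proof}

We now specify $\E'_\mu$. If $\mu$ is a limit we first apply lemma
\ref{lem:prikry}. Then, for every $\mu$, we apply lemma
\ref{lem:collapse} to obtain an enumeration $u_\mu$ of $S_\mu$. By
lemma \ref{lem:stable} this meets the requirement of definition
\ref{defn:tower}. We put $e_0 := 1$ and
$e_{\mu + 1} := (e_\mu + u_\mu)^*$. These satisfy (E1) and (E2)
because $M_\mu$ and $S_\mu$ generate $M_{\mu + 1}$ and $u_\mu$ is
$\mu$-high.

\subsection{The trees}

Fix $\mu$ and work in some $\E_\alpha$ with $\alpha \geq \mu$. For
$\gamma \leq \mu$ we also write $B_\gamma$ for its image
$\bigcup_{\beta < \gamma} z_\beta M_\mu$.

The assignment $m(g) \mapsto [g]$ respects \eqref{eq:avg}. It
therefore defines a homomorphism $d$, preserving zero, from
$S_{\nu + 1}$ to the monoid of non empty enumerations in $S_\nu$. For
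$\gamma < \mu$ we define $D_\gamma : S_\gamma \to P(M_\mu)$ as
follows, where $\lambda$ is a limit and $\bar{r}$ is the class of
$r \in M_\lambda$.
\begin{equation*}
  D_0(0) := \emptyset, \quad D_0(1) := 1, \quad
  D_{\nu + 1}(s) := e_{\nu + 1}\, d(s), \quad
  D_\lambda(\bar{r}) := \ell_\lambda + e_\lambda r
\end{equation*}
The last clause is well defined, since
$e_\lambda r \leq \ell_\lambda$ for $r \in B_\lambda$ by (E3).

\begin{lemma}
  \label{lem:D}
  We have $D_\gamma(1) = e_\gamma$, and the entries of $D_\gamma(0)$
  lie in $B_\gamma$. Moreover, for $\beta < \gamma$,
  \begin{enumerate}
  \item $z_\beta$ is an entry of $D_\gamma(0)$,
  \item $e_\beta D_\gamma(0) = D_\gamma(0)$,
  \item $D_\beta(0) D_\gamma(s) = D_\beta(0)$ for all $s \in S_\gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $D_{\nu + 1}(0) = e_{\nu + 1} z_\nu$ and
  $D_\lambda(0) = \ell_\lambda$. So everything except (3) follows from
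  (E1), (E3) and $1 \leq e_\beta \leq e_\gamma$, and (2) also holds
  for $\beta = \gamma$.

  For (3) we first show $z_\beta D_\gamma(s) = z_\beta e_\gamma$. For
  successor $\gamma$ this holds because $d(s)$ is non empty and
  $\beta$-high. For limit $\gamma$, multiply
  $e_\gamma z_\beta \leq \ell_\gamma \leq D_\gamma(s) \leq e_\gamma$
  by $z_\beta$. Next, $D_\beta(0) z_\beta = D_\beta(0)$, since the
  entries lie in $B_\beta$. Hence by \eqref{eq:coherent},
  \begin{equation*}
    D_\beta(0) D_\gamma(s) = D_\beta(0) z_\beta e_\gamma
    = D_\beta(0) z_\beta e_\beta = D_\beta(0). \qedhere
  \end{equation*}
\end{proof}

\begin{defn}
  Let $x$ represent an element of $B_\mu$, and let $F$ be a finite set
  that contains some $\beta$ with $x_\beta = 0$ and outside which $x$
  is $1$. We define the enumeration of \emph{children} of $x$ to be
  \begin{equation*}
    C(x) := \prod_{\gamma \in F} D_\gamma(x_\gamma).
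  \end{equation*}
\end{defn}

By lemma \ref{lem:D}, the factor $D_\beta(0)$ absorbs all factors with
$\gamma > \beta$ and all factors $D_\gamma(1)$ with $\gamma < \beta$.
So $C(x)$ depends neither on $F$ nor on the representative. If
$x \in z_\beta M_\mu$, then the entries of $C(x)$ lie in $B_\beta$.

\begin{defn}
  A \emph{tree algebra} is a set $T$ with an element $\leaf$ and a map
  $\node : T^\omega \to T$ that is invariant under $\sym(\omega)$. It
  \emph{has membership} if there is a relation $\in$ on $T$ such that
  $x \notin \leaf$ for all $x$, and $x \in \node(f)$ exactly when
  $x = f(n)$ for some $n$.
\end{defn}

Tree algebras are the algebras for the functor
$X \mapsto 1 + X^\omega/\sym(\omega)$. An initial one has membership,
since its structure map is invertible by Lambek's lemma. In set
theory, so does any set that contains $\emptyset$ and is closed under
taking ranges of sequences.

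\begin{lemma}
  \label{lem:set}
  If $T$ is a tree algebra with membership, there is a map
  $\mkset : P(T) \to T$ such that the members of $\mkset(X)$ are the
  entries of $X$.
\end{lemma}

\begin{proof}
  Fix $p : \omega \to \omega$ with all fibres infinite. Put
  $\mkset(\emptyset) := \leaf$ and $\mkset([f]) := \node(fp)$. Suppose
  $[f] = [g]$, and let $u$ interleave $f$ and $g$. Then $u = g\psi$
  for a surjection $\psi$. The fibres of $\psi p$ and of $p$ are
  infinite and decidable, so matching them in increasing order gives a
  permutation $\pi$ with $\psi p = p\pi$. Hence
  $\node(up) = \node(gp)$, and likewise $\node(up) = \node(fp)$.
\end{proof}

\begin{thm}
  \label{thm:trees}
  If $Z \neq 0$, then no tree algebra in $\E_\infty/Z$ has
  membership. In particular there is no initial tree algebra.
\end{thm}

\begin{proof}
  Suppose $T$ has membership, and let $\mu$ be any ordinal. Work in
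  $\E_\alpha/Z$, where $\alpha \geq \mu$ is large enough that $T$ lies
  in an earlier stage. By recursion on $\beta \leq \mu$ we define
  compatible maps $t : B_\beta \to T$ satisfying
  \begin{equation*}
    t(x) = \mkset\bigl(P(t)(C(x))\bigr).
  \end{equation*}

  We have $t(x) \notin t(x)$ by induction. Indeed, if
  $x \in z_\beta M_\mu$ and $t(x) \in t(x)$, then $t(x) = t(y)$ for
  some $y \in B_\beta$, and so $t(y) \in t(y)$. On the other hand
  $C(z_\gamma) = D_\gamma(0)$, so $t(z_\beta) \in t(z_\gamma)$ for
  $\beta < \gamma$. Since $Z \neq 0$, the maps
  $t(z_\gamma) : Z \to T$ for $\gamma < \mu$ are distinct. As $\mu$
  was arbitrary, this contradicts local smallness.
\end{proof}

\section{Set theory and universes}
\label{sec:universes}

Let $\kappa$ be inaccessible. The stages below $\kappa$ can be
constructed from sites in $V_\kappa$. Let $\K$ consist of the sheaves
with values in $V_\kappa$ from all these stages. It generates
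$\E_\kappa$ and is closed in $\E_\kappa$ under finite limits,
subobjects and colimits of size less than $\kappa$. By lemma
\ref{lem:stable} it is also closed under dependent products. Each of
its objects has fewer than $\kappa$ subobjects.

\begin{defn}
  A map $X \to Z$ in $\E_\kappa$ is \emph{small} if $K \times_Z X$ lies
  in $\K$ for every $K \to Z$ with $K \in \K$.
\end{defn}

\begin{lemma}
  \label{lem:small}
  Small maps include the monomorphisms and $\omega \to 1$. They are
  closed under pullback, composition, dependent products, $W$-types,
  and finite limits and colimits in slices. A map is small if its
  pullback along an epimorphism is small.
\end{lemma}

\begin{proof}
  The closure properties can be checked over objects of $\K$. For
  $W$-types, recall that they embed in $\lim_n Q^n(1)$, which is built
  from countable coproducts, dependent products and finite limits.

  Next, for any epimorphism $X \to K$ with $K \in \K$, there is
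  $K' \to X$ with $K' \in \K$ and $K' \to K$ epic. To see this, cover
  $X$ by objects of $\K$, keep one for each image in $K$, and take the
  coproduct. Finally, if $Y \to K$ pulls back to an object of $\K$
  over such a $K'$, then $Y$ is the colimit of the objects
  $Y \times_K K' \times_K \cdots \times_K K'$, all of which lie in
  $\K$.
\end{proof}

It follows that any map is small over a largest subobject of its
codomain, so smallness is a predicate of the internal logic. Since
$\K$ generates, theorems \ref{thm:reals} and \ref{thm:trees} hold
internally in $\E_\kappa$ for all small structures.

\begin{thm}
  \label{thm:settheory}
  If there is an inaccessible cardinal, then $\izfe$ is consistent
  with the conjunction of the following.
  \begin{enumerate}
  \item There is no initial algebra of unordered countably branching
    trees, and the hereditarily countable sets do not form a set.
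  \item There is no Cauchy complete archimedean ordered field.
  \item Every $\omega$-cpo is discrete.
  \end{enumerate}
\end{thm}

\begin{proof}
  We follow the method of algebraic set theory \cite{jm}. In
  $\E_\kappa$, iterate the operation of taking all small subsets
  $\kappa$ times, starting from $\emptyset$, and let $H$ be the
  union. A map from an object of $\K$ to $H$ factors through one
  stage, so the elements of $H$ are exactly its small subsets.

  Extensionality and $\in$-induction hold by construction. Separation
  holds for all formulas, because subsets of small sets are
  small. Pairing, union, infinity and exponentiation follow from lemma
  \ref{lem:small}. For collection, suppose
  $\forall x \in a\, \exists y\, \varphi(x, y)$ holds over $K \in \K$.
  The elements of $a$ form an object of $\K$. As in the proof of lemma
  \ref{lem:small}, it is covered by some $K' \in \K$ with a map
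  $K' \to H$ giving witnesses. The image of $K' \to K \times H$ is the
  required set.

  Function sets in $H$ are the exponentials of $\E_\kappa$. Hence a
  counterexample in $H$ to one of the three statements would be a
  small structure contradicting theorem \ref{thm:reals} or
  \ref{thm:trees}.
\end{proof}

Given further inaccessibles, $\E_\kappa$ has a cumulative hierarchy of
strict universes \cite{gss}. The small types in the first of them form
a subuniverse. So extensional type theory with quotients, $W$-types
and universes cannot construct any of our three types in its first
universe.

\section{Homotopy type theory}
\label{sec:hott}

For the reals and the partiality monad only generic sequences were
needed. We now repeat that part of the construction for
$\infty$-toposes. Extensions and fixed objects are defined as before,
and $Y$ is $S$-null if $Y \to Y^S$ is an equivalence. The new
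difficulty is that the chain of equations in lemma
\ref{lem:genericnull} becomes a path, which must not depend on the
choice of $k$.

By an \emph{interval} we mean a set of Dedekind reals in $[0, 1]$ that
contains $\mathbb{Q} \cap [0, 1]$ and is closed under
$(t, x, y) \mapsto tx + (1 - t)y$. The limits of Cauchy sequences with
modulus in an interval $A$ form an interval $A'$.

\begin{lemma}
  \label{lem:inftystep}
  Let $A$ be an interval in an $\infty$-topos $\X$. There is an
  extension $\X[A]$ that fixes all $A$-null objects, and in which every
  object of $\X$ is $A'$-null, where $A'$ is computed in $\X[A]$.
\end{lemma}

\begin{proof}
  \emph{The extension.} Take $G$ as in section \ref{sec:generic}, and
  let $\mathcal{P}$ be the $\infty$-topos of objects of $\X$ with a
  right $G$-action. Write $U$ for the forgetful functor, $\Delta$ for
  the trivial action, and $\Lambda$ for $G$ acting on itself. The
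  objects $\Delta Z \times \Lambda$ generate, and
  $\map(\Delta Z \times \Lambda, X) \simeq \map(Z, UX)$. Testing on
  them shows that $\Delta$ preserves exponentials in all slices.
  Interleaving gives $\Lambda^2 \cong \Lambda$. Hence
  $U(X^\Lambda) \simeq UX$, so $(-)^\Lambda$ preserves colimits, and
  $\Delta Y \to (\Delta Y)^\Lambda$ is an equivalence.

  Let $\X[A]$ consist of the objects local for all pullbacks of the
  monomorphisms $R_F \to \Lambda$. The reflection $L$ is left exact,
  and any left exact cocontinuous functor to an $\infty$-topos that
  inverts these monomorphisms factors through $L$ \cite{abfj}. The
  pullback of $R_F \to \Lambda$ to a generator is a coproduct of maps
  $\Delta Z \times (R_{F'} \to \Lambda)$, and
  $R_{F'} \cong \Delta(A^{F'}) \times \Lambda$. So if $Y$ is $A$-null,
  then $\Delta Y$ is local, and $Y$ is fixed as in proposition
  \ref{prop:site}.

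  Since $1$ is a retract of $\Lambda$, the right adjoint $\Gamma$ of
  $\Delta$ is a retract of $U$. Hence it preserves colimits, and
  $\Gamma\Delta \simeq \mathrm{id}$. It inverts $R_F \to \Lambda$,
  because an element of $G$ unchanged by the action reads no
  inputs. Thus $\Gamma L \Delta \simeq \mathrm{id}$, and $L\Delta$ is
  full and faithful. Every subobject of $L\Delta X$ is the reflection
  of a subobject of $\Delta X$, and these come from $\X$. So we have
  an extension. Fix $Y \in \X$, and write $Y$ also for $L\Delta Y$.

  \emph{Continuity.} Let $w\Lambda \subseteq \Lambda$ be the copy of
  $\Lambda$ consisting of the elements whose outputs begin with the
  constants $w$, and put $\Lambda_k := \coprod_{w \in 2^k} w\Lambda$.
  We claim that the projections $\Lambda_k \to 2^k$ induce an
  equivalence in $\X[A]$,
  \begin{equation}
    \label{eq:cont}
    \colim_k Y^{2^k} \simeq \colim_k Y^{\Lambda_k}.
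  \end{equation}
  Sheaves on Cantor space with values in $\X[A]$ are the presheaves on
  clopen sets that send finite disjoint unions to products. For
  $X \in \mathcal{P}$ define such a sheaf by
  \begin{equation*}
    \Phi(X)(V) := \colim_k \prod_{w} L(X^{w\Lambda}),
  \end{equation*}
  where $w$ ranges over the words of length $k$ whose cylinders lie in
  $V$. This is the colimit over $k$ of the sheaves that are constant
  at $L(X^{w\Lambda})$ on each cylinder of length $k$. Hence $\Phi$ is
  left exact and cocontinuous.

  The map $\Phi(R_F) \to \Phi(\Lambda)$ is a monomorphism of sets, and
  we check that it is surjective. An element of $\Lambda^{w\Lambda}$
  is an element of $G$ with two blocks of inputs, one on which $G$
  acts and one for the argument. Its outputs in $F$ read finitely many
  inputs. Those in the first block become constants on a basic cover,
  and those in the second become constants when $k$ is large. The
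  element then lies in the image. It follows that $\Phi$ inverts
  $\Delta Y \to L\Delta Y$, and evaluating on the whole space gives
  \eqref{eq:cont}. By interleaving, the same holds for the projections
  $\Lambda_k^2 \to (2^k)^2$.

  \emph{A path.} For sequences $a, b$ in $A$, put
  $r_n := \prod_{i < n}(1 - b_i)$ and
  \begin{equation*}
    p_n := r_{n + 1} a_n + 1 - r_n, \qquad
    q_n := r_{n + 1} a_n + r_n b_n.
  \end{equation*}
  These lie in $A$ and read only the inputs with index at most $n$, so
  they define maps $p, q : \Lambda^2 \to \Lambda$. Since
  $p_n - q_n = 1 - 2r_n + r_{n + 1}$, the series
  $\sum 2^{-n-1}(p_n - q_n)$ telescopes to $0$. So the map
  $\Lambda \to A'$ given by summing $\sum 2^{-n-1} g_n$ for the generic
  sequence $g$ coequalises $p$ and $q$.

  Binary inputs give binary outputs. We can therefore form homotopy
  pushouts $J_k$ and $N_k$ of the following spans, with legs $p$ and
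  $q$.
  \begin{equation*}
    \Lambda_k \leftarrow \Lambda_k^2 \to \Lambda_k
    \qquad\qquad
    2^k \leftarrow (2^k)^2 \to 2^k
  \end{equation*}
  Filtered colimits commute with pullbacks, so \eqref{eq:cont} gives
  \begin{equation}
    \label{eq:graph}
    Y^{A'} \longrightarrow \colim_k Y^{J_k} \simeq \colim_k Y^{N_k}.
  \end{equation}
  This carries evaluation at $0$ and $1$ to evaluation at the words
  $0^k$ and $1^k$ in the left hand copy of $2^k$.

  Now $N_k$ is a finite graph, with an edge $(a, b)$ from the left
  vertex $p(a, b)$ to the right vertex $q(a, b)$. We define a path
  $\pi_k$ from $0^k$ to $1^k$ that visits the left vertices in
  lexicographic order. To get from $u01^j$ to $u10^j$, it follows the
  edge $(u0^{j + 1}, 0^{|u|}10^j)$ and returns along the edge
  $(u10^j, 0^k)$. Under the truncation $N_{k + 1} \to N_k$, the steps
  of $\pi_{k + 1}$ with $j > 0$ become the steps of $\pi_k$, and each
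  step with $j = 0$ becomes an edge followed by its reverse. So the
  image of $\pi_{k + 1}$ is homotopic to $\pi_k$ relative to the
  endpoints, and we obtain a path in the homotopy limit of the $N_k$.

  By \eqref{eq:graph}, this gives a homotopy between the evaluation
  maps $Y^{A'} \to Y$ at $0$ and at $1$. Applying it to
  $\varphi(x \cdot -)$ gives a path $\varphi(0) = \varphi(x)$ as a
  function of $\varphi$ and $x$. Hence evaluation at $0$ is inverse to
  $Y \to Y^{A'}$.
\end{proof}

\begin{thm}
  \label{thm:hott}
  Suppose there are infinitely many inaccessible cardinals. There is a
  model of type theory with a hierarchy of univalent universes, each
  containing $\omega$ and closed under $\Pi$, $\Sigma$ and identity
  types, and up to equivalence under $W$-types, pushouts and
  propositional truncation, with the following property. The first
  universe contains no Cauchy complete archimedean ordered field, and
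  all of its $\omega$-cpos are discrete. In particular it contains
  neither the Cauchy reals nor the Sierpi\'nski type.
\end{thm}

\begin{proof}
  Let $\X_0$ be the $\infty$-topos of spaces and
  $I_0 := \mathbb{Q} \cap [0, 1]$. Put
  $\X_{\alpha + 1} := \X_\alpha[I_\alpha]$ and
  $I_{\alpha + 1} := I_\alpha'$. At limit stages take the limit of
  $\infty$-toposes and the union of the intervals. Such limits are
  again computed along direct images \cite[Theorem 6.3.3.1]{lurie}, so
  the proof of proposition \ref{prop:limit} applies. The proof of
  lemma \ref{lem:stable} now shows, using lemma \ref{lem:inftystep},
  that for $\beta < \alpha$ the objects of $\X_\beta$ are
  $I_\alpha$-null in $\X_\alpha$ and are fixed from then on.

  Let $\kappa$ be the first inaccessible, and let $\K$ consist of the
  $\kappa$-compact objects of the $\X_\alpha$ for $\alpha < \kappa$.
  These stages have presentations in $V_\kappa$, so $\K$ has the
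  properties listed in section \ref{sec:universes}. Lemma
  \ref{lem:small} holds in $\X_\kappa$ with the same proof, using
  effective epimorphisms. By Shulman's theorem \cite{shulman},
  $\X_\kappa$ is presented by a model of type theory with a univalent
  universe for each sufficiently large inaccessible. Smallness is a
  predicate on the first of these, and the subtype it defines is a
  univalent universe with the stated closure properties. We place it
  at the bottom of the hierarchy.

  Consider a small structure $Y$ of either kind over $Z \in \K$, with
  both in $\X_\beta$, and put $\alpha = \beta + 1$. In $\X_\alpha/Z$ it
  is a structure of the same kind and is $I_\alpha$-null. If $Y$ is a
  Cauchy complete archimedean ordered field, then by induction on
  $\gamma \leq \alpha$ each element of $I_\gamma$ is the cut of a
  unique element of $Y$. This gives a map $I_\alpha \to Y$ taking the
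  values $0$ and $1$, so $Z = 0$.

  If $Y$ is an $\omega$-cpo and $a \leq b$, define $\Theta$ as in
  example \ref{ex:cpo}. By induction, the truth value of $x > q$ lies
  in $\Theta$ for all $x \in I_\gamma$ and rational $q$. Indeed, if
  $|x - x_n| \leq 2^{-n}$ for all $n$, then $x > q$ exactly when
  $x_n > q + 2^{-n}$ for some $n$. The map $x \mapsto a_{x > 0}$ on
  $I_\alpha$ is constant, and so $a = b$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Each of the three standard infinitary higher inductive types is a
proper addition to a type theory with quotients and $W$-types. This
remains true in the presence of full separation and collection.

\subsection{Limitations of the construction}

Our pretopos has no subobject classifier. For the reals and the
partiality monad this is unavoidable, since in a topos the Dedekind
reals are Cauchy complete and $\Omega$ is an $\omega$-cpo. Similarly,
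subset collection fails in our model of $\izfe$, since it would make
the Dedekind reals a set \cite{lr}.

In the models with universes, the three types exist at higher
levels. What we have ruled out there is a construction that stays in
the universe of its parameters, which is where the usual rules for
higher inductive types place them.

\subsection{Open problems}

For trees we know of no reason why power set should help. Swan's
question therefore remains open in the following form.

\begin{openprob}
  Does $\izf$, with power set, prove that unordered countably
  branching trees exist? Does $\czf$ with full separation?
\end{openprob}

The proofs of lemmas \ref{lem:collapse} and \ref{lem:prikry} only
control functions into sets. We have not extended them to higher
types.

\begin{openprob}
  Is there a univalent universe, closed under the type formers of
  theorem \ref{thm:hott}, that does not contain $T_{\sym}$?
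\end{openprob}

\end{document}
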